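\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\allowdisplaybreaks

\title{\bf Agenda control with signals of arbitrary precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An uninformed agenda-setter makes proposals to $N$ privately informed voters until one proposal receives $q\ge2$ votes. Evdokimov (2024) argues that a patient agenda-setter can obtain her complete information payoff when signals become perfectly precise at the same rate, but that one better informed voter can prevent this. I show that she can obtain it at all relative rates, with at most two proposals. With three or more voters, signals need not become precise at all: a folk theorem holds at every fixed precision. I also find the exact limit of her highest payoff for such committees. It does not depend on relative precision, and it equals her utility from her ideal policy whenever $q<N$. Under unanimity, the complete information payoff is the exact limit among individually rational equilibria.
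\end{abstract}

\section{Introduction}

A committee that turns down a proposal reveals something about what it would accept. Its members may therefore vote against a policy they like in order to be offered one they like better. With a single patient voter, this is the force behind the Coase conjecture. The question here is how much of it survives when approval takes several votes.

\citet{Ev} poses this question in a spatial model with a low state $\ell$ and a high state $h$. Let $y_i^\omega$ be the largest policy that voter $i$ weakly prefers to the status quo in state $\omega$, with voters numbered in decreasing order of $y_i^\omega$. Let $\mu^0$ be the prior probability of $h$. The agenda-setter's complete information payoff under quota $q$ is
\[
V^C=\mu^0y_q^h+(1-\mu^0)y_q^\ell .
\]
His main theorems concern the limit of her highest payoff as signals become precise and then players become patient. According to his Theorem 1, the limit is $V^C$ if $q\ge2$ and precisions are equal. According to his Theorem 2, it is
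\begin{equation}\label{eq:old}
\mu^0\max\{y_q^\ell,\min\{y_q^h,y_i^h-y_q^\ell\}\}+(1-\mu^0)y_q^\ell
\end{equation}
if the error probability of some voter $i\le q$ vanishes faster than the product of the others' error probabilities. The rates between these two extremes are left open, as are signals of fixed precision.

\paragraph{Results}
Theorem \ref{t1} removes the assumption of equal precision. For every $q\ge2$, the agenda-setter can approximate $V^C$ once voters $q-1$ and $q$ are well informed and players are patient. Neither the relative rates nor the order of limits matters. The equilibria are Markov, voting is monotone, and the skimming conditions stated in Section \ref{sec:model} hold. In particular, \eqref{eq:old} is not an upper bound when $q\ge2$ and it falls short of $V^C$.

Theorem \ref{t2} removes the assumption that signals become precise, provided $N\ge3$. At any fixed precision, patient players can approximate every state-contingent policy if $q<N$, and every state-contingent policy acceptable to all voters if $q=N$. The complete information outcome is one of these. This theorem does not assert skimming.

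Theorem \ref{t3} determines the limit of the highest payoff for every sequence of precisions, with or without the skimming conditions. Let $M$ be the largest feasible policy. For $N\ge3$ the limit is $M$ if $q<N$, and $\mu^0M+(1-\mu^0)y_N^\ell$ if $q=N$. Thus $V^C$ is not in general an upper bound either. It is the exact limit under unanimity, for all $N\ge2$, if the decisive voter must do at least as well as under the status quo.

\paragraph{Contributions}
The model is due to \citet{Ev}, and so is the idea of letting two voters check each other while the remaining votes are fixed. I add that the decisive voter can garble her own vote, and that the two signals need not cancel. I also construct play after every proposal, on and off the path. Unexpected proposals are defeated by voters who are each pivotal with positive probability, so the results do not rest on everyone rejecting because no single vote matters.

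The constructions use the public belief as a record of past play. This is permitted by the equilibrium concept, but it makes strategies discontinuous in the belief. Section \ref{sec:lit} discusses this limitation.

\section{Main ideas}

\subsection{Garbling by the decisive voter}

Suppose the agenda-setter proposes $y_q^h-\eta$ for a small $\eta>0$, and the outcome turns on voters $q-1$ and $q$. If both reject, she settles on $y_q^\ell-\eta$. If they split, she settles on a policy close to $\eta$. In state $\omega$, voter $q$ is indifferent between $\eta$ and $y_q^\omega-\eta$, so she is willing to randomize. Voter $q-1$ has a higher ideal policy and strictly prefers the larger of the two. She therefore wants to match voter $q$, and she does so by following her signal. This argument never compares the two precisions.

\subsection{Small rewards for votes that are rarely pivotal}

Let each voter accept with a small probability $\beta$. A vote is then pivotal with probability of order $\beta^{q-1}$, so a change of that order in the continuation offsets any preference about the proposal. This requires $q\ge2$.

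Voters also differ in how they trade off the level of the policy against delay and risk. The reward needed by one voter can therefore come at the expense of others. When acceptance is slightly more likely in state $h$, it can also come at the expense of payoffs in the other state. With three voters, these transfers keep continuation payoffs inside a small ball forever, however noisy the signals are.

\subsection{Beliefs as memory}

Markov strategies cannot condition on past votes directly. However, an indifferent voter's mixing probabilities can be perturbed, and this moves the posterior belief. I choose the perturbations so that different voting episodes never lead to the same posterior. The posterior then identifies the continuation that is due.

\section{The model}\label{sec:model}

The game is that of \citet{Ev}. In each period the agenda-setter proposes some $p\in[0,M]$, and $N$ voters vote simultaneously. The record $a\in\{0,1\}^N$ is public. If at least $q$ voters accept, $p$ is in force from then on. Otherwise the status quo $0$ stays in place for the period. Throughout, $2\le q\le N$.

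Measured relative to the status quo, agreement on $p$ in period $t$ gives $\delta^{t-1}p$ to the agenda-setter and $\delta^{t-1}u_i^\omega(p)$ to voter $i$, where $\delta\in(0,1)$ and
\[
u_i^\omega(p)=p\,(y_i^\omega-p),\qquad 0<y_N^\omega<\dots<y_1^\omega<M,\qquad y_i^\ell<y_i^h .
\]

\paragraph{States and signals}
The state $\omega\in\{\ell,h\}$ is drawn once, and $\mu^0\in(0,1)$. Voter $i$ sees a signal in $\{L,H\}$ that matches the state with probability $\tau_i\in(\frac12,1)$. Signals are conditionally independent. As in \citet{Ev}, each voter is succeeded every period by one who has the same preferences over the whole policy sequence and a fresh signal. I write $\rho_i=\tau_i/(1-\tau_i)$ and describe the public belief by the odds $\lambda\in(0,\infty)$ of state $h$. The prior odds are $\lambda^0$. Degenerate beliefs never arise.

\paragraph{Equilibrium concept}
An \emph{equilibrium} is a perfect Bayesian equilibrium with the following properties.
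\begin{enumerate}[(i)]
\item Proposals depend only on $\lambda$. A vote depends only on $\lambda$, the proposal, and the voter's signal.
\item Proposals, and records of probability zero, leave $\lambda$ unchanged.
\item Voting is monotone: the acceptance probabilities satisfy $\alpha_i(L)\le\alpha_i(H)$.
\item A voter who is indifferent between her votes and is pivotal with probability zero votes sincerely. That is, given her signal, she accepts if she strictly prefers the proposal to the status quo, and rejects if she strictly prefers the status quo.
\end{enumerate}
The agenda-setter's expected payoff is $V_A$. An equilibrium is \emph{individually rational} if voter $q$'s expected payoff is nonnegative after each of her first-period signals.

\paragraph{Skimming dynamics}
Fix $\delta$, precision vectors $\tau^n\to(1,\dots,1)$, and an equilibrium for each large $n$. Let $Q_n^\omega(p\mid\lambda)$ be the probability, in state $\omega$ and starting from $\lambda$, that a policy above $p$ is eventually adopted. The sequence is \emph{skimming} if the following hold in both states.
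\begin{enumerate}[(S1)]
\item For every $\lambda$, every $p>0$ and every failing record, $Q_n^\omega(p\mid\lambda_n')\to0$, where $\lambda'_n$ is the belief that follows $\lambda$, $p$ and that record.
\item For all $\lambda$, $\lambda'$ and $p$, we have $Q_n^\omega(p\mid\lambda)-Q_n^\omega(p\mid\lambda')\to0$.
\item The probability that proposals ever increase along the path tends to zero.
\end{enumerate}
Condition (S1) is Evdokimov's restriction on revised proposals, and (S3) is the property that it is meant to deliver.\footnote{I omit $p=0$ from (S1). There it would rule out any policy change after the status quo itself has been proposed and rejected, which his equilibria do not satisfy either.} He also requires the limit of $Q_n^\omega$ to be monotone in the belief, and (S2) is that requirement with equality.

\section{Main results}

\begin{theo}\label{t1}
Let $q\ge2$ and $\varepsilon>0$. There are $\bar\delta,\bar\tau<1$ such that, whenever $\delta\ge\bar\delta$ and $\tau_{q-1},\tau_q\ge\bar\tau$, there is an individually rational equilibrium with $|V_A-V^C|<\varepsilon$. On its path there are at most two proposals, and the second is lower than the first. For every $\delta\ge\bar\delta$ and every sequence $\tau^n\to(1,\dots,1)$, these equilibria can be chosen to form a skimming sequence.
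\end{theo}

For example, let $N=q=2$, $(y_1^\ell,y_2^\ell)=(5,4)$, $(y_1^h,y_2^h)=(7,6)$ and $\mu^0=\frac12$. If either voter is much better informed than the other, \eqref{eq:old} gives the Coasian payoff $4$. Theorem \ref{t1} gives $5$.

The discrepancy has a simple source. The argument for \eqref{eq:old} needs the better informed voter to prefer the revised policy to a high current one. This can fail if the revised policy is well below $y_q^\ell$. \citet{Ev} excludes such policies on the ground that voters would accept a slightly higher proposal to avoid delay. That reasoning covers the event in which a vote is pivotal, but it omits the effect of the vote on the belief when the proposal fails anyway. Lemma \ref{l:block} shows that the second effect can offset the first.

The next result allows signals to be as noisy as one likes. Put $\bar p^\omega=M$ if $q<N$, and $\bar p^\omega=y_N^\omega$ if $q=N$.

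\begin{theo}\label{t2}
Let $N\ge3$, $q\ge2$, $\underline\tau\in(\frac12,1)$ and $\varepsilon>0$. Fix any policies $p^\omega\in[0,\bar p^\omega]$. There is $\bar\delta<1$ such that, whenever $\delta\ge\bar\delta$ and $\min_i\tau_i\ge\underline\tau$, some equilibrium has the following properties.
\begin{enumerate}[(a)]
\item From every belief and in each state $\omega$, every player's payoff is within $\varepsilon$ of her utility from $p^\omega$.
\item After every proposal, every voter is pivotal with positive probability, and each vote that she casts with positive probability is optimal in both states.
\end{enumerate}
In particular, $V^C$ can be approximated at every fixed precision vector.
\end{theo}

To describe the best equilibria for the agenda-setter, fix any sequence $\tau^n\to(1,\dots,1)$. Let $\bar V(\delta)$ be the supremum of $\limsup_nV_A$ over sequences of equilibria.

\begin{theo}\label{t3}
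The following hold whether the supremum is taken over all sequences or only over skimming sequences, and also with $\liminf_n$ in place of $\limsup_n$.
\begin{enumerate}[(a)]
\item If $2\le q<N$, then $\lim_{\delta\to1}\bar V(\delta)=M$.
\item If $q=N\ge3$, then $\lim_{\delta\to1}\bar V(\delta)=\mu^0M+(1-\mu^0)y_N^\ell$.
\item If $q=N\ge2$ and only individually rational equilibria are allowed, then $\lim_{\delta\to1}\bar V(\delta)=V^C$.
\end{enumerate}
\end{theo}

Part (b) may seem impossible, since every voter has a veto. It is a consequence of the assumption that signals are not handed down. Two vetoes by the same voter can make the public so sure of state $\ell$ that her successor believes in $\ell$ even after a high signal. The successor then stops vetoing, so in state $h$ a veto only postpones a bad outcome. Individual rationality, which holds under unanimity if a voter can plan to veto forever, removes this effect.

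\subsection{Change in the required quota}

For $N\ge3$, the limit of the highest payoff is the same for all quotas from $2$ to $N-1$, and it is strictly lower under unanimity. Starting from $q\ge2$, a higher quota therefore never raises it. The gain from a higher quota that \citet{Ev} derives from \eqref{eq:old} does not carry over to the best equilibria.

\subsection{Ability to make revised proposals}

A single take-it-or-leave-it offer yields $\max\{y_q^\ell,\mu^0y_q^h\}$ in the limit \citep[Benchmark 2]{Ev}. This is strictly below $V^C$. By Theorem \ref{t1}, the option to revise raises the agenda-setter's highest limit payoff for every $q\ge2$, every prior and all relative precisions.

\section{Related literature and directions for future work}\label{sec:lit}

The model descends from \citet{RR}. With one veto player, \citet{AKK} show that a proposer can escape Coasian dynamics by making a low offer before a high one. In Theorem \ref{t1} offers fall, and the escape comes from the second voter. Extreme agenda power under complete information appears in \citet{DM}, where the policy space has several dimensions, and in \citet{ABBC}, where the default evolves. In Theorem \ref{t3} there is one dimension and the status quo is fixed. That votes are cheap when they are not pivotal is the theme of \citet{DB}.

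The proof of Theorem \ref{t2} adapts methods from repeated games. It uses self-generation \citep{APS} and the local argument on smooth sets of \citet{FLM}. Incentives that hold state by state come from \citet{HL} and \citet{FY}, and the idea of transferring utility across states comes from the latter. Their theorems do not apply directly, because this game ends upon agreement and strategies must be Markov. The appendix proves what is needed.

Several questions remain. I do not treat $q=1$. For $N=2$, I do not treat fixed precision, and I do not determine the highest payoff without individual rationality. Finally, (S1) and (S2), like the conditions in \citet{Ev}, take limits at each fixed belief. My equilibria pass through beliefs that vary with $n$, and the continuation policy is not monotone across those beliefs. I make no claim about refinements that impose these conditions uniformly in the belief or that require continuous strategies. The results show that a bound such as \eqref{eq:old} needs some further restriction.

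\appendix

\section{Preliminaries}

\subsection{Outcomes and incentives}

Let $\zeta(p)=(p,p^2)$. The \emph{outcome} in state $\omega$ is $z^\omega=(X^\omega,Y^\omega)=\E^\omega[\delta^{t-1}\zeta(p)]$, where $p$ is adopted in period $t$ and perpetual disagreement counts as zero. Write $z=(z^\ell,z^h)\in\R^4$. In state $\omega$ the agenda-setter receives $X^\omega$ and voter $i$ receives $U_i^\omega(z^\omega)$, where
\[
U_i^\omega(X,Y)=y_i^\omega X-Y .
\]
The interior of the convex hull of $\zeta([0,m])$ is $F(m)=\{(X,Y):X^2<Y<mX\}$. Every $U_i^\omega$ is positive on $F(y_N^\omega)$. On $F(M)$ we have
\begin{equation}\label{eq:worst}
U_i^\omega(X,Y)>(y_i^\omega-M)X>u_i^\omega(M).
\end{equation}

Let $x_i^\omega$ be the probability that voter $i$ accepts in state $\omega$. Say that she \emph{mixes} if $0<\alpha_i(L)<\alpha_i(H)<1$. Mixing produces exactly the pairs with
\begin{equation}\label{eq:feas}
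0<x_i^\ell<x_i^h<1,\qquad x_i^h<\rho_ix_i^\ell,\qquad 1-x_i^\ell<\rho_i(1-x_i^h).
\end{equation}
This set is open, grows with $\tau_i$, and contains points arbitrarily close to $0$.

Given a proposal $p$, let $g^\omega(a)=\zeta(p)$ if record $a$ passes. Otherwise let $g^\omega(a)$ be $\delta$ times the continuation outcome. Voter $i$'s gain from accepting in state $\omega$ is
\[
\Delta_i^\omega=\E^\omega\,U_i^\omega\big(g^\omega(1,a_{-i})-g^\omega(0,a_{-i})\big).
\]
Her expected gains after signals $H$ and $L$ are positive multiples of
\begin{equation}\label{eq:ic}
\lambda\rho_i\Delta_i^h+\Delta_i^\ell\qquad\text{and}\qquad\lambda\rho_i^{-1}\Delta_i^h+\Delta_i^\ell .
\end{equation}
If $\Delta_i^\ell=\Delta_i^h=0$, both votes are optimal at every belief.

\subsection{From labels to Markov strategies}

I first let play depend on a \emph{position} $(\lambda,\chi)$, where $\chi$ is an auxiliary public \emph{label}. A \emph{scheme} on a set of positions specifies, at each position, the agenda-setter's choice and the votes after every proposal. It also specifies the next label after every failing record of positive probability, in such a way that the next position stays in the set. A failing record of probability zero leaves the position unchanged.

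A scheme is \emph{valid} if all choices are optimal at every position and (iii) and (iv) hold. Because of discounting, it suffices to check one-period deviations. For the same reason, bounded outcomes assigned to positions are the true outcomes if they satisfy the one-period accounting identity.

In every scheme below, each pair of a position and a proposal is of one of two kinds. In the first kind, the proposal passes for sure. In the second, a nonempty set of voters mix, with probabilities to be selected from a given nonempty open subset of \eqref{eq:feas}. At most one other voter follows her signal, and the rest cast fixed votes.

\begin{lem}\label{l:code}
Suppose that every selection from these open sets can be completed to a valid scheme. Assign to each $\lambda$ a default label that forms a position with it. Then one of these schemes is reproduced by an equilibrium, in which each belief carries one label and $\lambda^0$ carries its default label. Given a sequence of such problems with precisions $\tau^n$, one can arrange that each $\lambda$ carries its default label for all but at most one $n$.
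\end{lem}

\begin{proof}
It is enough to treat a sequence. Let $G$ be the countable additive group generated by $\mathbb Q$, $\log\lambda^0$ and all $\log\rho_i^n$. There is a Cantor set $C$ that meets each coset of $G$ at most once, as in \citet{My}. To build it, enumerate $G\setminus\{0\}$. At step $k$, choose two short disjoint closed intervals inside each current interval, so that no two points of their union differ by the $k$th element. Passing to a smaller Cantor set, assume $C\cap G=\emptyset$. Let $c$ be an injection into $C$ from the set of tuples $\xi=(n,\lambda,\chi,p)$ of the second kind.

For a mixing voter, the map
\[
(x^\ell,x^h)\mapsto\Big(\log\frac{x^h}{x^\ell},\ \log\frac{1-x^h}{1-x^\ell}\Big)
\]
is a homeomorphism from $\{0<x^\ell<x^h<1\}$ onto $(0,\infty)\times(-\infty,0)$. At $\xi$, select the probabilities so that both logarithms lie in $c(\xi)-\log\lambda+\mathbb Q$ for one mixing voter, and in $\mathbb Q$ for the other mixing voters. Such choices are dense. Require also that different records of positive probability give different posteriors. This excludes only finitely many hyperplanes, so a selection exists.

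Every posterior $\lambda'$ after such a record satisfies $\log\lambda'\in c(\xi)+G$. Hence $\lambda'$ determines $\xi$, including $n$, and then determines the record. Moreover $\lambda'\ne\lambda^0$. Complete the selection to a valid scheme. In game $n$, give each posterior that follows a failing record of positive probability the label prescribed by the scheme. Give every other belief its default label. The label is now a function of the belief and evolves as the scheme requires, so the strategies are Markov.\footnote{The strategies can be taken to be Borel. All labels and open sets below are described by Borel conditions. Take $c$ Borel and select the first suitable vector of rationals in a fixed enumeration. Then use the Lusin--Souslin theorem: an injective Borel map between standard Borel spaces has a Borel image and a Borel inverse \citep[Section 15.A]{Ke}.}
\end{proof}

\subsection{Blocking unexpected proposals}

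Suppose a set $I$ of voters mix, and $r\ge2$ of their votes are needed for passage. Let $e_i$ be the record in which $i$ is the only member of $I$ to accept. Fix a state and drop its superscript. Consider continuations with $g(e_i)=v+J_i$, and $g(a)=v$ for all other failing records of positive probability. Voter $i\in I$ is indifferent exactly when
\begin{equation}\label{eq:ind}
U_i\Big(\pi_i\,(\zeta(p)-v)+P_{-i}(0)J_i-\sum_{k\in I\setminus\{i\}}P_{-i}(e_k)J_k\Big)=0 .
\end{equation}
Here $P_{-i}$ is the distribution of the other votes in $I$, and $\pi_i$ is the probability that exactly $r-1$ of them accept. At $x=0$, equation \eqref{eq:ind} reduces to $U_i(J_i)=0$.

I use two families of labels, available at every belief.
\begin{itemize}
\item The \emph{settlement} $[s]$, for $0<s<y_q^\ell$. The agenda-setter proposes $s$, voters $1,\dots,q$ accept, and the others vote sincerely.
\item The \emph{lottery} $\langle w\rangle$, for $w=(X,Y)$ in the open set
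\[
\Lambda=\{0<X<\delta y_N^\ell/2,\ \ X^2<Y<X^2/\delta\}.
\]
Define $\theta$ by $Y=(1-\theta)X^2+\theta X^2/\delta$. With probability $1-\theta$ she proposes $X$ and everyone accepts. With probability $\theta$ she proposes $0$, voter $1$ mixes, the others reject, and the next label is $[X/\delta]$.
\end{itemize}
In both states, their outcomes are $\zeta(s)$ and $w$ respectively.

\begin{lem}\label{l:block}
Fix any $\delta$ and $\tau$. The votes prescribed at settlements and lotteries are optimal and satisfy (iii) and (iv). Moreover, for every proposal $p$ and every $\varepsilon>0$, there is a nonempty open set of probabilities with which all voters mix, and for each of its elements there are lottery continuations such that:
\begin{enumerate}[(a)]
\item every voter is indifferent in both states;
\item the agenda-setter's payoff, and every policy adopted in a later period, is below $\varepsilon$.
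\end{enumerate}
\end{lem}

\begin{proof}
At $[s]$, a voter $i\le q$ strictly prefers $s$ to the status quo in both states, and rejecting can only delay it. The other voters affect nothing, and sincere voting is monotone.

At $\langle w\rangle$ we have $0<U_i^\omega(w)<u_i^\omega(X)<u_i^\omega(X/\delta)$. So accepting $X$ is optimal and sincere. After proposal $0$, voter $1$ is indifferent and either vote is sincere. Any other voter gets $\delta u_i^\omega(X/\delta)$ by rejecting and at most $\delta U_i^\omega(w)$ by accepting.

For the last claim, choose $w=(X,Y)\in\Lambda$ with $X/\delta<\varepsilon$. Put $v=\delta w$ and use the same $J_i\in\R^2$ in both states. Then \eqref{eq:ind} is a system of $2N$ linear equations in $2N$ unknowns. At $x=0$ it reads $U_i^\ell(J_i)=U_i^h(J_i)=0$, which is nonsingular because $y_i^\ell\ne y_i^h$. For small $x$ it therefore has a solution, which tends to zero with $x$. The continuations $w$ and $w+J_i/\delta$ then lie in $\Lambda$ and involve only policies below $\varepsilon$. The agenda-setter's payoff tends to $\delta X<\varepsilon$.
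\end{proof}

Every label below comes with a positive lower bound on the agenda-setter's payoff. Unless stated otherwise, a proposal $p$ that is not prescribed is \emph{blocked}: it is met as in Lemma \ref{l:block}, with $\varepsilon$ below that bound, and also below $p$ if $p>0$. Such deviations are unprofitable. At a lottery, both prescribed proposals give her $X$. Settlements and lotteries are therefore valid, and at any further label only the votes on the prescribed proposal need to be checked.

\section{Proofs}

\subsection{Arbitrary relative precision}

\begin{proof}[Proof of Theorem \ref{t1}]
Write $j=q-1$ and $p^\omega=y_q^\omega-\eta$. Take $\eta\in(0,\frac12)$ small enough that $2\eta<y_N^\ell$ and $p^h>y_i^h$ for all $i>q$. With $\eta$ fixed, all limits are taken as $(\tau_j,\tau_q,\delta)\to(1,1,1)$.

Define an \emph{opening} label, available when $\rho_j^{-1/2}\le\lambda\le\rho_j^{1/2}$. The agenda-setter proposes $p^h$. Voters $i<j$ accept, voters $i>q$ reject, and voter $j$ accepts exactly when her signal is $H$. Voter $q$ mixes, with
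\[
\eta<\alpha_q(L)<\eta+1-\tau_q,\qquad \tau_q<\alpha_q(H)<1 .
\]
The proposal passes if $j$ and $q$ both accept. The next label is $[p^\ell]$ if both reject, $[s_1]$ if only $j$ accepts, and $[s_2]$ if only $q$ accepts.

\emph{Voter $q$.} Choose $s_1$ and $s_2$ to solve $\Delta_q^h=\Delta_q^\ell=0$, that is,
\begin{align*}
\tau_j\big[u_q^h(p^h)-\delta u_q^h(s_1)\big]+(1-\tau_j)\delta\big[u_q^h(s_2)-u_q^h(p^\ell)\big]&=0,\\
(1-\tau_j)\big[u_q^\ell(p^h)-\delta u_q^\ell(s_1)\big]+\tau_j\delta\big[u_q^\ell(s_2)-u_q^\ell(p^\ell)\big]&=0 .
\end{align*}
At $\tau_j=\delta=1$, a solution is $s_1=s_2=\eta$. The Jacobian there is diagonal, with nonzero entries $-(y_q^h-2\eta)$ and $y_q^\ell-2\eta$. By the implicit function theorem, there are solutions with $s_1,s_2\to\eta$. Uniformly over voter $q$'s allowed probabilities, the outcome satisfies
\begin{equation}\label{eq:open}
z^h\to\zeta(p^h),\qquad z^\ell\to(1-\eta)\zeta(p^\ell)+\eta\,\zeta(\eta).
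\end{equation}

\emph{Voter $j$.} Her gains satisfy
\begin{align*}
\Delta_j^h&\to(p^h-\eta)(y_j^h-y_q^h)>0,\\
\Delta_j^\ell&\to\eta\big[u_j^\ell(p^h)-u_j^\ell(\eta)\big]-(1-\eta)(p^\ell-\eta)(y_j^\ell-y_q^\ell).
\end{align*}
The second limit is negative for small $\eta$. Since $\lambda\rho_j\ge\rho_j^{1/2}$ and $\lambda/\rho_j\le\rho_j^{-1/2}$, \eqref{eq:ic} shows that following her signal is eventually strictly optimal.

\emph{Voters $i<j$.} A rejection defeats the proposal and has probability zero, so the position repeats. Hence $\Delta_i^\omega=(1-\delta)U_i^\omega(z^\omega)$, which is eventually positive by \eqref{eq:open}.

\emph{Voters $i>q$.} An acceptance passes $p^h$ if $j$ and $q$ split, and repeats the position if both reject. Let $P_1^\omega$, $P_2^\omega$ and $P_0^\omega$ be the probabilities of the records that lead to $[s_1]$, $[s_2]$ and $[p^\ell]$. Then
\[
\Delta_i^\omega=\sum_{k=1,2}P_k^\omega\big[u_i^\omega(p^h)-\delta u_i^\omega(s_k)\big]+\delta P_0^\omega\big[U_i^\omega(z^\omega)-u_i^\omega(p^\ell)\big].
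\]
The brackets in the sum have negative limits, because $u_i^\omega(p^h)<0<u_i^\omega(\eta)$. In state $h$ we have $P_0^h/P_1^h=1/\rho_j\to0$, so eventually $\Delta_i^h<0$. In state $\ell$, \eqref{eq:open} gives
\[
\Delta_i^\ell\to\eta\big[u_i^\ell(p^h)-(1-\eta)u_i^\ell(p^\ell)-\eta\,u_i^\ell(\eta)\big].
\]
This is negative, because $p^h>y_i^\ell$ makes $p^h$ strictly worse for her than every smaller policy. So she strictly prefers to reject.

The scheme is thus valid for every selection. Apply Lemma \ref{l:code}, with the opening as the default label where it is available and $[\eta]$ elsewhere. The opening is eventually available at $\lambda^0$. By \eqref{eq:open}, $V_A$ is within $\varepsilon$ of $V^C$ if $\eta$ is small and $\tau_j,\tau_q,\delta$ are close to one. Whatever her signal, voter $q$'s payoff in state $\omega$ tends to $\eta(y_q^\omega-\eta)>0$, so the equilibrium is individually rational. The path consists of $p^h$ and at most one lower proposal, which gives (S3).

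Now fix $\delta$ and a sequence $\tau^n$. Each fixed $\lambda$ carries the opening label for all large $n$. No policy above $p^h$ follows a rejection of $p^h$, and every other $p>0$ is blocked with later policies below $p$. This gives (S1). The policies $p^h,p^\ell,s_1,s_2$ do not depend on $\lambda$, and neither do the limits of their probabilities. This gives (S2).
\end{proof}

\subsection{Fixed precision}

A \emph{ballot} consists of a proposal, at most one voter who is \emph{set aside}, and a nonempty open set of mixing probabilities for the set $I$ of remaining voters. A voter who is set aside rejects if $q<N$ and accepts if $q=N$. When $N\ge3$, the number $r$ of votes needed from $I$ satisfies $2\le r\le|I|$.

A ballot \emph{generates $z$ from} a set $W\subset\R^4$ if, for every element of its open set, there are continuation outcomes in $W$ that yield outcome $z$ and make every voter in $I$ indifferent in both states.

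\begin{lem}\label{l:gen}
Let $N\ge3$ and $\underline\tau\in(\frac12,1)$. Let $\mathcal C\subset\R^4$ be compact, and suppose that the closed balls $B(c)$ of radius $R>0$ around its points lie in $F(M)^2$. There are $\bar\delta<1$, $\gamma>0$ and finitely many ballots, feasible whenever $\min_i\tau_i\ge\underline\tau$, with the following property. If $\delta\ge\bar\delta$, $c,c'\in\mathcal C$, $|c-c'|\le\gamma$ and $z\in B(c)$, then one of the ballots generates $z$ from $B(c')$. If $q<N$, a voter set aside in that ballot strictly prefers to reject in both states.
\end{lem}

\begin{proof}
\emph{Step 1: the linear system.} Fix a state and use the continuations of \eqref{eq:ind}. The outcome is $z$ exactly when
\begin{equation}\label{eq:pk}
z=v+P(\text{pass})\,(\zeta(p)-v)+\sum_{i\in I}P(e_i)J_i .
\end{equation}
Write $J_i=\bar J_i+(0,t_i)$ with $\bar J_i$ given. Then \eqref{eq:ind} and \eqref{eq:pk} form a square linear system in $(v,t)$. At $x=0$ it reads $v=z$ and $t_i=U_i(\bar J_i)$. For small $x$ it therefore has a unique solution, which is continuous in the data. In particular,
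\begin{equation}\label{eq:wait}
\text{if }\bar J=0,\text{ then }v\to z\text{ and }v+J_i\to z\text{ as }x\to0 .
\end{equation}

Next let $m=|I|$, let all $x_i$ equal $\beta$, and put $\bar J_i=\beta^{r-1}K_i$, where the vectors $K_i$ satisfy
\begin{equation}\label{eq:K}
U_i(K_i)=-\tbinom{m-1}{r-1}U_i(\zeta(p)-z).
\end{equation}
The point $(v,t)=(z,0)$ satisfies the system up to $O(\beta^r)$, so the solution is within $O(\beta^r)$ of it. Substituting into \eqref{eq:pk} gives
\begin{equation}\label{eq:exp}
v+J_i=z+\beta^{r-1}K_i+O(\beta^r),\qquad v=z-\beta^rE+O(\beta^{r+1}),
\end{equation}
where $E=\binom mr(\zeta(p)-z)+\sum_{i\in I}K_i$.

\emph{Step 2: moving into the ball.} Fix $c\in\mathcal C$ and $z\in B(c)$. I find $p$, $I$, $x$ and $\bar J$ for which $v$ and all $v+J_i$, viewed in $\R^4$, are interior to $B(c)$. Fix $\kappa$ with $1<\kappa<\underline\tau/(1-\underline\tau)$, and let $x_i^\ell=\beta$ and $x_i^h=\kappa\beta$. These satisfy \eqref{eq:feas} for small $\beta$. If $z$ is interior, set nobody aside and use \eqref{eq:wait}.

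Otherwise let $\nu=(\nu^\ell,\nu^h)$ be the outward normal at $z$. By \eqref{eq:exp}, a small $\beta$ works provided that
\begin{align}
\nu^\ell\cdot K_i^\ell+\kappa^{r-1}\nu^h\cdot K_i^h&<0\quad\text{for all }i\in I,\label{eq:c1}\\
\nu^\ell\cdot E^\ell+\kappa^{r}\nu^h\cdot E^h&>0.\label{eq:c2}
\end{align}
Call state $\omega$ \emph{free} for voter $i$ if $\nu^\omega$ is not a multiple of $(y_i^\omega,-1)$. In that case \eqref{eq:K} allows $\nu^\omega\cdot K_i^\omega$ to take any value. If $\nu^\omega\ne0$, then $\omega$ is free for all voters but at most one.

\emph{Case 1: $\nu^\ell\neq0$ and $\nu^h\ne0$.} Take $p=M$, and set aside the voter with no free state if there is one. Since $N\ge3$, both states are free for some voter $k$. Every other voter in $I$ has a free state, so her vectors can be chosen to satisfy \eqref{eq:c1}. For voter $k$, choose
\[
\nu^h\cdot K_k^h=A,\qquad \nu^\ell\cdot K_k^\ell=-\kappa^{r-1}A-1 .
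\]
Then \eqref{eq:c1} holds for $k$. The left side of \eqref{eq:c2} is $\kappa^{r-1}(\kappa-1)A$ plus a constant, so it is positive for large $A$.

\emph{Case 2: only $\nu^\omega$ is nonzero.} Since $z^\omega\in F(M)$, some $p>0$ has $A=\nu^\omega\cdot(\zeta(p)-z^\omega)>0$. For each voter for whom $\omega$ is free, take $\nu^\omega\cdot K_i^\omega$ negative and close to zero. If this covers all voters, \eqref{eq:c1} and \eqref{eq:c2} hold. If one voter $j$ remains and $q=N$, set her aside, and they hold again. If one voter $j$ remains and $q<N$, keep her in $I$. Then \eqref{eq:K} forces $\nu^\omega\cdot K_j^\omega=-\binom{N-1}{q-1}A<0$, and $\nu^\omega\cdot E^\omega$ is close to
\[
\Big[\tbinom Nq-\tbinom{N-1}{q-1}\Big]A=\tbinom{N-1}{q}A>0 .
\]

\emph{Step 3: uniformity.} Keep $p$, $I$ and $\bar J$ fixed. By continuity, the continuation outcomes $v/\delta$ and $(v+J_i)/\delta$ remain in the ball when $z$, $x$ and the center are changed slightly and $\delta$ is close to one.

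Suppose $q<N$ and voter $j$ is set aside, so that $p=M$. If she accepts in state $\omega$, then $M$ passes with some probability $P>0$, and otherwise the position repeats. She receives $Pu_j^\omega(M)+(1-P)\delta U_j^\omega(z^\omega)$. At $\delta=1$ this is below $U_j^\omega(z^\omega)$ by \eqref{eq:worst}, and the inequality survives the same small changes.

Each pair $(c,z)$ thus has a neighborhood on which one ballot works for all $\delta$ near one. Cover the compact set $\{(c,z):c\in\mathcal C,\ z\in B(c)\}$ by finitely many of these neighborhoods with their radii halved. Let $\gamma$ be the smallest halved radius and $\bar\delta$ the largest threshold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The point $(\zeta(p^\ell),\zeta(p^h))$ lies in the closure of the open set $D=F(\bar p^\ell)\times F(\bar p^h)$. Choose a closed ball $B\subset D$ so close to this point that all its elements give payoffs as in (a). Use the points of $B$ as labels, available at every belief. At label $z$, use a ballot that generates $z$ from $B$, as provided by Lemma \ref{l:gen} with a single center.

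Voters in $I$ are indifferent in both states. If $q<N$, a voter who is set aside prefers to reject. If $q=N$, her gain from accepting is $(1-\delta)U_j^\omega(z^\omega)>0$.

Here an unexpected proposal is handled inside $B$, instead of being blocked. Choose an interior point $\hat z\in B$ with $\delta\hat X^\omega<X^\omega$ in both states. Let all voters mix, and solve \eqref{eq:ind} and \eqref{eq:pk} with $\bar J=0$ and outcome $\delta\hat z$. By \eqref{eq:wait}, the continuation outcomes lie in $B$ for all small $x$. The deviation gives the agenda-setter $\delta\hat X^\omega$, so it is unprofitable.

The scheme is valid for every selection, and it satisfies (a) and (b). Apply Lemma \ref{l:code} with the center of $B$ as the default label.
\end{proof}

\subsection{The highest payoff}

Let $\Gamma=F(\bar p^\ell)\times F(M)$ and $\rho_*=\min_i\rho_i$. The set $\Gamma$ is open and convex, and it contains $D$.

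\begin{lem}\label{l:reach}
Let $N\ge3$ and let $\mathcal K\subset\Gamma$ be compact. For all $\delta$ close to one and all large $\rho_*$, there is a scheme, valid for every selection, that has a position with belief $\lambda$ and outcome $z$ for every $\lambda\le\rho_*^{1/2}$ and every $z\in\mathcal K$. The two thresholds can be chosen independently of each other.
\end{lem}

\begin{proof}
Fix a closed ball $B^*\subset D$ with center $c^*$ and radius $R^*$. By the proof of Theorem \ref{t2}, its points are outcomes of valid positions at every belief.

Put $\mathcal K_0=\mathcal K$. For $k=0,\dots,2N$, let $\mathcal C_k$ be the convex hull of $\mathcal K_k\cup\{c^*\}$. Choose $R_k\in(0,R^*]$ so that the closed $2R_k$-neighborhood of $\mathcal C_k$ lies in $\Gamma$, and call this neighborhood $\mathcal K_{k+1}$. Apply Lemma \ref{l:gen} to $\mathcal C_k$ and $R_k$, with $\underline\tau=\frac23$.

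An outcome in $\mathcal K_k$ is delivered \emph{at level $k$} as follows. Start with the ball of radius $R_k$ centered at it. Move the center along the segment to $c^*$, one small step per period, each time generating the current outcome from the next ball. After at most $T_k$ periods the continuation lies in $B^*$, and play switches to the positions of $B^*$. The number $T_k$ does not depend on $\delta$ or $\tau$. Unexpected proposals along the way are blocked. If $q<N$, all votes are optimal, and level $0$ proves the lemma.

Let $q=N$. A voter $j$ who is set aside may now have $U_j^h(z^h)<0$, where $z$ is the current outcome. Call a rejection by a voter who is set aside an \emph{objection}, and modify her behavior before $B^*$ is reached as follows.

If $j$ has objected fewer than twice, she mixes with $\frac13<\alpha_j(L)<\frac12$ and $\tau_j<\alpha_j(H)<1$. If she accepts, the ballot proceeds as before. If she objects, then $z/\delta$ is delivered at level $k+1$, whatever the other votes. For $\delta$ close to one, $z/\delta\in\mathcal K_{k+1}$. Both of her votes yield outcome $z$, so she is indifferent. The other voters' gains are multiplied by $x_j^\omega$ and remain zero. An objection has likelihood ratio
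\[
\frac{1-x_j^h}{1-x_j^\ell}<\frac{2(1-\tau_j)}{\tau_j/2}=\frac4{\rho_j},
\]
and every vote has likelihood ratio below $3$.

If $j$ has objected twice, she accepts for sure. There are therefore at most $2N$ objections, and play ends or reaches $B^*$ within $T=\sum_kT_k$ periods. Let the label record the level, the path of centers, the current outcome, the elapsed time $t$, and each voter's number of objections $o_i$. Admit exactly the beliefs
\[
\lambda\le\rho_*^{1/2}\,3^{Nt}\prod_i(4/\rho_i)^{o_i}.
\]
This set of positions is closed under the transitions. If $o_j=2$ and $\rho_*\ge4$, then $\lambda\rho_j\le16\cdot3^{NT}\rho_*^{-1/2}$, which tends to zero. When such a voter is set aside, her gain from accepting is $\Delta_j^\omega=(1-\delta)U_j^\omega(z^\omega)$. On the compact set $\mathcal K_{2N+1}\subset\Gamma$, the function $U_j^\ell$ has a positive minimum and $U_j^h$ is bounded. By \eqref{eq:ic}, accepting is strictly optimal after both signals when $\rho_*$ is large.
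\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
\emph{Lower bounds in (a) and (b).} Fix $0<p^\ell\le p^h<M$ with $p^\ell<\bar p^\ell$, such that neither policy is an ideal policy $y_i^\omega/2$ of any voter in any state. For $\delta$ near one, I construct a skimming sequence in which $p^\omega$ is adopted by period $3$ in state $\omega$ with probability tending to one. Letting $\delta\to1$ and then $(p^\ell,p^h)\to(\bar p^\ell,M)$ gives the lower bounds.

Put $\beta=1/\log\rho_*$. There are three new labels. At each of them all voters mix, with probabilities within $\beta^2$ of those in the table. These satisfy \eqref{eq:feas} for large $\rho_*$.
\[
\begin{array}{c|c|c|c}
\text{label}&\text{proposal}&x_i^\ell&x_i^h\\\hline
1&M&\beta&2\beta\\
2&p^h&\beta&1-\beta\\
3&p^\ell&1-2\beta&1-\beta
\end{array}
\]
Unanimous rejection at label $1$ or $2$ leads to the next label. Every other failing record leads to a position from Lemma \ref{l:reach}. Label $t$ is available when $\lambda\le\rho_*^{1/4}(2/\beta)^{N(t-1)}$. Each vote has likelihood ratio below $2/\beta$. So transitions respect these bounds, and all posteriors are below $\rho_*^{1/2}$ when $\rho_*$ is large.

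Given any selection, I choose the continuations backward from label $3$, separately in each state. Fix a label and a state. Say that a voter \emph{dissents} if she casts the vote that is unlikely in this state. Let $p\in\{p^\ell,p^h\}$ be the policy adopted if nobody dissents from now on. Put $k=1$ if the likely vote is to reject, and $k=N-q+1$ if it is to accept. In both cases $1\le k<N$.

For a record with set of dissenters $S$ that leads to a position from Lemma \ref{l:reach}, put
\[
g=\zeta(p)+(0,\gamma)+t_S\,(1,2p),\qquad
t_S=\begin{cases}\sum_{i\in S}t_i&\text{if }|S|=k,\\0&\text{otherwise,}\end{cases}
\]
where $\gamma>0$ is small and $t_1,\dots,t_N$ are unknowns.

Consider voter $i$'s gain from dissenting. If fewer than $k-1$ others dissent, the proposal passes either way. If exactly $k-1$ others dissent, she compares the displayed $g$ with an outcome that tends to $\zeta(p)$ as $(\beta,\delta)\to(0,1)$. The possible sets of $k-1$ dissenters are asymptotically equally likely. Relative to this event, more dissent has probability $O(\beta)$. After dividing by the probability of the event, the indifference conditions form a linear system whose coefficients converge to those of
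\[
(y_i^\omega-2p)\Big(t_i+\frac{k-1}{N-1}\sum_{j\ne i}t_j\Big)=\gamma,\qquad i=1,\dots,N .
\]
This system is nonsingular, since $k<N$ and $y_i^\omega\ne2p$. Its solution is $O(\gamma)$.

At that solution, each $g=(X,Y)$ satisfies $Y-X^2=\gamma-t_S^2>0$ for small $\gamma$, and it is close to $\zeta(p)$. So it lies in $F(\bar p^\ell)$ in state $\ell$ and in $F(M)$ in state $h$. Fix such a $\gamma$. Pairing the two states record by record gives finitely many points of $\Gamma$. Let $\mathcal K\subset\Gamma$ be a compact neighborhood of them. For $(\beta,\delta)$ near $(0,1)$, the exact systems have solutions with $g/\delta\in\mathcal K$, and Lemma \ref{l:reach} supplies these continuations. The outcome at the current label tends to $\zeta(p)$, which completes the backward step.

Apply Lemma \ref{l:code}, with label $1$ as the default where it is available and a settlement elsewhere. Each fixed belief carries label $1$ for all large $n$. With probability tending to one, the proposals are $M,p^h$ in state $h$ and $M,p^h,p^\ell$ in state $\ell$, and the last one passes. This gives (S2) and (S3). Condition (S1) is trivial for $p=M$, and it holds for every other $p>0$ because that proposal is blocked.

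\emph{Upper bounds.} The bound in (a) is trivial, so let $q=N$. Every outcome satisfies $X^2\le Y$ by the Cauchy--Schwarz inequality. Hence, for $e\ge0$,
\begin{equation}\label{eq:cap}
U_N^\omega(X,Y)\ge-e\quad\text{implies}\quad X\le y_N^\omega+e/y_N^\omega .
\end{equation}
Voters' payoffs are bounded in absolute value by $M^2$.

For (b), take any equilibrium, and let $W(\lambda)$ be voter $N$'s payoff in state $\ell$ from belief $\lambda$. After any proposal, her payoff in that state is her payoff from rejecting plus $x_N^\ell\Delta_N^\ell$. If $\alpha_N(L)>0$, then \eqref{eq:ic} gives $\Delta_N^\ell\ge-2M^2\lambda/\rho_N$. If $\alpha_N(L)=0$, then $x_N^\ell\le1/\rho_N$. In both cases
\[
x_N^\ell\Delta_N^\ell\ge-2M^2(1+\lambda)/\rho_N .
\]
Rejecting defeats the proposal and yields $\delta\,\E^\ell W(\lambda')$, where $\E^\ell\lambda'\le\lambda$. Indeed, if her rejection has probability zero, then $\lambda'=\lambda$. Otherwise its likelihood ratio is at most one by monotonicity, and the likelihood ratio of the other votes has mean one in state $\ell$.

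Let $\underline w=\min\{0,\inf_\lambda W(\lambda)/(1+\lambda)\}$. The preceding bounds give $\underline w\ge\delta\underline w-2M^2/\rho_N$. Therefore
\[
W(\lambda^0)\ge-\frac{2M^2(1+\lambda^0)}{(1-\delta)\rho_N}.
\]
By \eqref{eq:cap}, $\limsup_nX^\ell\le y_N^\ell$ for each $\delta$. Together with $X^h\le M$, this proves (b).

For (c), let $W^\omega(s)$ be voter $N$'s payoff in state $\omega$ after first-period signal $s$. Individual rationality says that
\[
\lambda^0\rho_NW^h(H)+W^\ell(H)\ge0,\qquad \lambda^0\rho_N^{-1}W^h(L)+W^\ell(L)\ge0 .
\]
So $W^h(H)\ge-M^2/(\lambda^0\rho_N)$ and $W^\ell(L)\ge-M^2\lambda^0/\rho_N$. Her signal is correct with probability tending to one, and hence $\liminf_nU_N^\omega(z^\omega)\ge0$ in both states. By \eqref{eq:cap}, $\limsup_nV_A\le V^C$. Theorem \ref{t1} gives the matching lower bound.
\end{proof}

\end{document}
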